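\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,cmll}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\itshape #1}}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\up}{\mathord\uparrow}
\newcommand{\sys}{\mathsf{X}}
\newcommand{\D}[1]{\mathsf{#1}\dn}
\newcommand{\eqD}{\mathord\equiv\dn}
\newcommand{\Rule}[3]{#1\,\dfrac{#2}{#3}}
\newcommand{\con}{\mathord{\bigtriangleup}}
\newcommand{\dis}{\mathord{\bigtriangledown}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pole}{\mathcal{P}}
\newcommand{\pp}{{\perp\perp}}

\title{Interpolation via a Phase Space of Pairs}
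\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stra{\ss}burger has shown that, in deep inference systems for linear logic,
classical logic, and the modal logics $\mathsf{K}$, $\mathsf{KT}$,
$\mathsf{K4}$, $\mathsf{S4}$, any derivation can be replaced by one in which
all up-rules precede all down-rules. His proof combines cut elimination,
generalized splitting, flipping, and rule permutations. We give a short,
self-contained proof that uses none of these. It interprets formulas in a phase
space whose points are pairs of formulas, and it treats all connectives and all
six systems at once. Lyndon interpolation, cut elimination, and flipping follow
as corollaries.
\end{abstract}

\section{Introduction}

An \emph{interpolant} for a valid implication from $A$ to $B$ is a formula that
follows from $A$, implies $B$, and contains only atoms common to both.
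Craig~\cite{craig} proved that interpolants exist in classical logic, and
Lyndon~\cite{lyndon} showed that they can be chosen to respect the polarities of
the atoms. Proof theorists usually construct them by Maehara's
method~\cite{maehara}, an induction over a cut-free proof in which each sequent
is divided into two parts; see~\cite{GJK} for a survey.

Deep inference~\cite{guglielmi,BT} allows a sharper statement. There, the rules
of a proof system $\sys$ rewrite subformulas, and they come in two mutually dual
halves, the \emph{down-fragment} $\sys\dn$ and the \emph{up-fragment} $\sys\up$.
Down-rules never remove a literal from the vocabulary of a formula, and up-rules
never add one. So, if a derivation uses first only up-rules and then only
down-rules, the formula in the middle is a Lyndon interpolant.
Stra{\ss}burger~\cite{str26} recently proved that this form can always be
reached, in a system $\mathsf{SLS'}$ for full propositional linear logic, a
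system $\mathsf{SKS}$ for classical logic, and four modal systems. Writing
$A\vdash_\sys B$ when $\sys$ has a derivation with premise $A$ and conclusion
$B$, his result reads as follows.

\begin{theorem}\label{thm:main}
Let $\sys$ be one of\/ $\mathsf{SLS'}$, $\mathsf{SKS}$, $\mathsf{SKS^K}$,
$\mathsf{SKS^{KT}}$, $\mathsf{SKS^{K4}}$, $\mathsf{SKS^{S4}}$. If
$A\vdash_\sys B$, then there is a formula $I$ such that
$A\vdash_{\sys\up}I$ and $I\vdash_{\sys\dn}B$.
\end{theorem}

The proof in~\cite{str26} takes cut elimination as given and adds three
arguments to it: a generalized splitting lemma, consisting of nine statements
with about forty cases; a flipping lemma, with eleven cases; and a permutation
of non-core rules below core rules. We know of no other proof of the full
theorem. Earlier results of the same kind concern multiplicative exponential
linear logic~\cite{str03}, classical logic, where Br\"unnler~\cite{bru06}
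obtained such a normal form by way of the sequent calculus, and implicational
intuitionistic logic~\cite{GS}.

The contribution of this paper is a direct proof of Theorem~\ref{thm:main}. It
assumes no earlier result, not even cut elimination, and it involves no sequent
calculus, no rule permutation, and no termination argument. It applies to a
class of systems that we call \emph{regular}, which contains the six above.

The idea is to make the desired conclusion the pole of a phase space. Let
$\pole$ be the set of pairs $(\bar A,B)$ for which a formula $I$ as in
Theorem~\ref{thm:main} exists, where $\bar A$ is the negation of $A$. We
multiply pairs by taking the $\parr$ in each component, and call two pairs
orthogonal if their product is in $\pole$. Each formula $A$ is interpreted by a
set $\sem A$ of pairs, with $\sem{\bar A}=\sem A^\perp$, and we prove two
things:
\begin{itemize}
\item \emph{Membership:} the pairs $(A,\bot)$ and $(\bot,A)$ belong to $\sem A$.
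\item \emph{Soundness:} if $A\vdash_\sys B$ then $\sem B\subseteq\sem A$.
\end{itemize}
The first is an induction on $A$, and the second is a check of six rule schemes.
Now $A\vdash_\sys B$ gives $(\bar A,\bot)\in\sem A^\perp$ and
$(\bot,B)\in\sem A$, so the product $(\bar A,B)$ is in $\pole$.

The ingredients have well-known origins. Phase spaces are due to
Girard~\cite{girard}. Proving cut elimination with a phase space made of syntax
is Okada's method~\cite{okada}, and our membership lemma is a version of his
main lemma. The interpolants chosen in its proof are essentially Maehara's.
Okada's method has been extended to general classes of structural rules by
Terui~\cite{terui} and by Galatos and Jipsen~\cite{GJ}. As far as we recall,
models whose defining relation asks for an interpolant also occur in Galatos's
lectures on residuated frames (cf.~\cite{galatos}), and we do not claim that
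idea as new. In deep inference, the closest work is that of Atkey and
Kokke~\cite{AK}, who replace splitting by a model construction in order to
eliminate the up-fragment from proofs, that is, from derivations whose premise
is the unit. That deep inference rules share a common shape is the starting
point of Aler Tubella and Guglielmi~\cite{ATG}. What we add is a model that
separates the two fragments for an arbitrary premise, and in which units,
multiplicatives, additives, and modalities are all interpreted by the same pair
of clauses.

Section~\ref{sec:prelim} defines regular systems, with linear logic as the
leading example. Section~\ref{sec:space} constructs the phase space and proves
membership, and Section~\ref{sec:interpol} proves soundness and the main
theorem. Sections~\ref{sec:classical} and~\ref{sec:modal} then only have to
observe that the classical and modal systems are regular.

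\section{Preliminaries: Linear Logic and Regular Systems}\label{sec:prelim}

A \defn{signature} is a set of connectives partitioned into dual pairs
$(\con,\dis)$. The two members of a pair have the same arity $n\ge0$, so units
count as connectives. We call $\con$ \defn{conjunctive} and $\dis$
\defn{disjunctive}. Every signature has to contain the nullary pair $(1,\bot)$
and the binary pair $(\otimes,\parr)$. The signature of linear logic has three
more pairs: $(\top,0)$, $(\with,\oplus)$, and $(\oc,\wn)$.

\defn{Formulas} are built by the connectives from \defn{literals}, which are
atoms $a$ and negated atoms $\bar a$. We abbreviate $A_1,\dots,A_n$ by $\vec A$.
\defn{Negation} is the involution on formulas that exchanges $a$ with $\bar a$,
and $\con(A_1,\dots,A_n)$ with $\dis(\bar A_1,\dots,\bar A_n)$. By $\equiv$ we
denote the least congruence on formulas for which $\parr$ is associative and
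commutative with unit $\bot$. A \defn{term} $s(v_1,\dots,v_n)$ is an expression
built from variables among $v_1,\dots,v_n$ by \emph{disjunctive} connectives
only. Each variable may occur any number of times, including zero.

\begin{definition}\label{def:regular}
A proof system $\sys=\sys\dn\cup\sys\up$ over a signature is \defn{regular} if
it has the following form. The down-fragment $\sys\dn$ consists of
\begin{itemize}
\item the \defn{core rules}, namely
\[
\Rule{\eqD}{A}{B}\ \ (\text{if }A\equiv B)
\qquad\qquad
\Rule{\D{ai}}{1}{\bar a\parr a}
\]
and, for each pair $(\con,\dis)$ of the signature,
\[
\Rule{\D{u}}{1}{\con(1,\dots,1)}
\quad\;
\Rule{\D{m}}{\con(A_1\parr B_1,\dots,A_n\parr B_n)}{\con(\vec A)\parr\dis(\vec B)}
\quad\;
\Rule{\D{m'}}{\dis(A_1\parr B_1,\dots,A_n\parr B_n)}{\dis(\vec A)\parr\dis(\vec B)}
\]
\item an arbitrary set of \defn{non-core rules} $\dfrac{s(\vec A)}{t(\vec A)}$,
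where $s(v_1,\dots,v_n)$ is a term, and either $t=\dis(v_1,\dots,v_n)$ for a
disjunctive connective $\dis$, or $n=1$ and $t=v_1$.
\end{itemize}
Here capital letters range over all formulas. The up-fragment $\sys\up$ consists
of the duals of the down-rules: it has an instance with premise $\bar G$ and
conclusion $\bar F$ exactly when $\sys\dn$ has one with premise $F$ and
conclusion $G$.
\end{definition}

A \defn{derivation} from $A$ to $B$ in a set of rules $\mathsf Z$ is a finite,
possibly empty, sequence of steps leading from $A$ to $B$. Each step replaces an
occurrence of a subformula $F$ by $G$, where $F$ and $G$ are the premise and
conclusion of an instance of a rule in $\mathsf Z$. We write
$A\vdash_{\mathsf Z}B$ if there is such a derivation. (The open deduction
notation of~\cite{str26} displays independent steps side by side and defines the
same relation.) For a fixed regular system we abbreviate
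\[
A\vdash_{\sys\dn}B\qquad\text{by}\qquad A\le B .
\]
This is a preorder for which every connective is monotone. Negating all formulas
of a derivation and reading it backwards shows that
\begin{equation}\label{eq:dual}
A\vdash_{\sys\up}I\qquad\text{iff}\qquad \bar I\le\bar A .
\end{equation}

\begin{figure}[t]
\[
\begin{array}{c|ccc}
(\con,\dis)&\D{u}&\D{m}&\D{m'}\\ \hline
&&&\\[-1.5ex]
(1,\bot)&\eqD&\eqD&\eqD\\[1.5ex]
(\otimes,\parr)
&\Rule{\mathord\otimes\dn}{1}{1\otimes1}
&\Rule{\D{s}}{(A\parr C)\otimes(B\parr D)}{(A\otimes B)\parr(C\parr D)}
&\eqD\\[3ex]
(\top,0)
&\Rule{\top\dn}{1}{\top}
&\Rule{\D{d_0}}{\top}{\top\parr0}
&\Rule{\D{d'_0}}{0}{0\parr0}\\[3ex]
(\with,\oplus)
&\Rule{\mathord\with\dn}{1}{1\with1}
&\Rule{\D{d}}{(A\parr C)\with(B\parr D)}{(A\with B)\parr(C\oplus D)}
&\Rule{\D{d'}}{(A\parr C)\oplus(B\parr D)}{(A\oplus B)\parr(C\oplus D)}\\[3ex]
(\oc,\wn)
&\Rule{\D{e}}{1}{\oc1}
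&\Rule{\D{p}}{\oc(A\parr B)}{\oc A\parr\wn B}
&\Rule{\D{p'}}{\wn(A\parr B)}{\wn A\parr\wn B}
\end{array}
\]
\[
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}c}
\Rule{\D{w}}{\bot}{\wn A}&
\Rule{\D{t}}{A}{\wn A}&
\Rule{\D{4}}{\wn\wn A}{\wn A}&
\Rule{\D{c}}{\wn A\parr\wn A}{\wn A}\\[3ex]
\Rule{\mathring{\mathsf w}\dn}{0}{A}&
\Rule{\acute{\mathsf w}\dn}{A}{A\oplus B}&
\Rule{\grave{\mathsf w}\dn}{B}{A\oplus B}&
\Rule{\mathring{\mathsf c}\dn}{A\oplus A}{A}
\end{array}
\]
\caption{Together with $\eqD$ and $\D{ai}$, these rules form the down-fragment
of $\mathsf{SLS'}$. Above: the core rules, where an entry $\eqD$ means that the
scheme is a special case of $\eqD$. Below: the non-core rules.}
\label{fig:SLS}
\end{figure}

Figure~\ref{fig:SLS} lists the down-rules of the system $\mathsf{SLS'}$ under
their names in~\cite{str26}, and its up-rules are their duals.\footnote{Two
up-rules are misprinted in Figure~1 of~\cite{str26}: the conclusion of
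$\mathsf{d_0}\up$ should be $0$, and $\mathsf{d'}\up$ should have $\with$ in
place of $\oplus$. The proofs there use the duals, as we do. The order of the
two literals in $\mathsf{ai}\up$ is immaterial, because of
$\mathord\equiv\up$.} The table shows that the core rules are exactly those
required by Definition~\ref{def:regular}. Each of the other eight rules has the
conclusion $\wn A$, $A$, or $A\oplus B$, and a premise built from the letters of
that conclusion by $\bot,\parr,0,\oplus,\wn$. Hence \emph{$\mathsf{SLS'}$ is
regular}.

From here to the end of Section~\ref{sec:interpol} we fix a regular system
$\sys$. We need one observation about its down-fragment.

\begin{lemma}\label{lem:null}
If $\bar I\le\bot$ then $1\le I$.
\end{lemma}

\begin{proof}
Call a formula \emph{null} if it contains no literal and no conjunctive
connective. A step that ends in a null formula cannot use $\D{ai}$, $\D{u}$, or
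$\D{m}$. In all other down-rules, every literal and every conjunctive connective
of the premise also occurs in the conclusion. So a down-step that ends in a null
formula starts from one. Since $\bot$ is null, so is $\bar I$. Thus $I$ is built
from conjunctive connectives alone, and $1\le I$ follows by induction on $I$,
because $1\le\con(1,\dots,1)\le\con(I_1,\dots,I_n)$ whenever $1\le I_i$ for all
$i$.
\end{proof}

\section{A Phase Space of Pairs}\label{sec:space}

Let $M$ be the set of pairs $(L,R)$ of formulas, with both components taken
modulo $\equiv$. The connectives and the relation $\le$ are well defined on
$\equiv$-classes, and we never apply negation to a class. With
\[
(L,R)(L',R')=(L\parr L',\,R\parr R')
\qquad\text{and}\qquad
\varepsilon=(\bot,\bot),
\]
the set $M$ is a commutative monoid. We extend $\le$ to $M$ componentwise, so
that the product is monotone.

\begin{definition}
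A \defn{witness} for $(L,R)\in M$ is a formula $I$ with $\bar I\le L$ and
$I\le R$. The \defn{pole} $\pole\subseteq M$ is the set of pairs that have a
witness. For $S,T\subseteq M$ we put
\[
ST=\{xy\mid x\in S,\ y\in T\}
\qquad\text{and}\qquad
S^\perp=\{x\in M\mid xy\in\pole\text{ for all }y\in S\}.
\]
A \defn{fact} is a set of the form $S^\perp$.
\end{definition}

The operation $S\mapsto S^\perp$ reverses inclusions, and $S\subseteq S^\pp$.
Hence $S^{\perp\perp\perp}=S^\perp$, and $S^\pp$ is the least fact containing
$S$. Since $\pole$ is upward closed for $\le$, \emph{every fact is upward
closed}. Finally, $(ST)^\perp=\{x\mid xT\subseteq S^\perp\}$ depends on $S$ only
through $S^\perp$, and likewise for $T$. Therefore
\begin{equation}\label{eq:closure}
(S^\pp T)^\pp=(ST)^\pp=(S\,T^\pp)^\pp .
\end{equation}

Next we let terms act on $M$. They act componentwise, except that a component in
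which all arguments are $\bot$ is also allowed to stay $\bot$.

\begin{definition}\label{def:action}
For a term $s(v_1,\dots,v_n)$ and formulas $K_1,\dots,K_n$ modulo $\equiv$, let
\[
s\langle\vec K\rangle=
\begin{cases}
\{s(\vec K),\,\bot\}&\text{if $K_i=\bot$ for all $i$ (in particular if $n=0$),}\\
\{s(\vec K)\}&\text{otherwise.}
\end{cases}
\]
For $S_1,\dots,S_n\subseteq M$, let $s[\vec S]$ be the union of the sets
$s\langle\vec L\rangle\times s\langle\vec R\rangle$ over all choices of
$(L_i,R_i)\in S_i$ for $1\le i\le n$. For $s=\dis(v_1,\dots,v_n)$ we write
$\dis\langle\vec K\rangle$ and $\dis[\vec S]$.
\end{definition}

\begin{remark}
The extra option is there because the step from $\dis(\bot,\dots,\bot)$ to
$\bot$ is an up-rule. For instance, applying $\wn$ componentwise to $(\bot,A)$
gives $(\wn\bot,\wn A)$, from which the down-rules of $\mathsf{SLS'}$ do not
lead to $(\bot,\wn A)$.
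\end{remark}

\begin{definition}
We assign to each formula $A$ a fact $\sem A$ by induction:
\begin{align*}
\sem a&=\{(a,\bot),(\bot,a)\}^\pp
&\sem{\dis(\vec A)}&=\dis\bigl[\sem{A_1},\dots,\sem{A_n}\bigr]^\pp\\
\sem{\bar a}&=\{(a,\bot),(\bot,a)\}^\perp
&\sem{\con(\vec A)}&=\dis\bigl[\sem{A_1}^\perp,\dots,\sem{A_n}^\perp\bigr]^\perp
\end{align*}
\end{definition}

One can think of $\sem A$ as the set of consequences of $A$, distributed over
two components. Both clauses on the right are monotone in each $\sem{A_i}$, and
an immediate induction gives $\sem{\bar A}=\sem A^\perp$. For the connectives
$\bot$ and $\parr$ the extra option in Definition~\ref{def:action} adds nothing,
so $\bot[\,]=\{\varepsilon\}$ and $\mathord\parr[S,T]=ST$. Hence
\begin{equation}\label{eq:mult}
\sem\bot=\{\varepsilon\}^\pp,\qquad
\sem1=\{\varepsilon\}^\perp=\pole,\qquad
\sem{A\parr B}=\bigl(\sem A\sem B\bigr)^\pp .
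\end{equation}

\begin{lemma}[Membership]\label{lem:member}
For every formula $A$, both $(A,\bot)$ and $(\bot,A)$ belong to $\sem A$.
\end{lemma}

\begin{proof}
If $I$ is a witness for $(L,R)$, then $\bar I$ is one for $(R,L)$. So all
definitions are symmetric in the two components, and it suffices to treat
$(\bot,A)$. We use induction on $A$.
\begin{enumerate}
\item $A=a$. This holds by definition.

\item $A=\bar a$. The products of $(\bot,\bar a)$ with $(a,\bot)$ and $(\bot,a)$
are $(a,\bar a)$ and $(\bot,\bar a\parr a)$. The first has the witness $\bar a$.
The second has the witness $1$, by $\D{ai}$.

\item $A=\dis(\vec A)$. We have
$(\bot,A)\in\dis\langle\bot,\dots,\bot\rangle\times\dis\langle\vec A\rangle$,
and $(\bot,A_i)\in\sem{A_i}$ by the induction hypothesis. So
$(\bot,A)\in\dis[\sem{A_1},\dots,\sem{A_n}]\subseteq\sem A$.

\item $A=\con(\vec A)$. Let $(L_i,R_i)\in\sem{A_i}^\perp$ for all $i$, let
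$L\in\dis\langle\vec L\rangle$, and let $R\in\dis\langle\vec R\rangle$. We need
a witness for $(L,A\parr R)$. By the induction hypothesis
$(\bot,A_i)\in\sem{A_i}$, so $(L_i,A_i\parr R_i)$ has a witness $I_i$:
\[
\bar I_i\le L_i\qquad\text{and}\qquad I_i\le A_i\parr R_i .
\]
Put $J=\con(I_1,\dots,I_n)$. Then
\[
J\;\le\;\con(A_1\parr R_1,\dots,A_n\parr R_n)\;\le\;A\parr R .
\]
The last step is $\D{m}$ if $R=\dis(\vec R)$, and it is $\eqD$ if $R$ and all
$R_i$ are $\bot$. Now, if $L=\dis(\vec L)$, then
$\bar J=\dis(\bar I_1,\dots,\bar I_n)\le L$, and $J$ is a witness. Otherwise $L$
and all $L_i$ are $\bot$. Then $1\le I_i$ by Lemma~\ref{lem:null}, so
$1\le\con(1,\dots,1)\le J\le A\parr R$, and $1$ is a witness.\qedhere
\end{enumerate}
\end{proof}

\section{Membership plus Soundness gives Interpolation}\label{sec:interpol}

For soundness we need to know how the action of terms behaves under products and
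under composition.

\begin{lemma}\label{lem:action}
For every disjunctive connective $\dis$, all $S_i,T_i\subseteq M$, every term
$s$, and all formulas $A_i$, we have
\begin{enumerate}
\item[(a)] $\dis[\vec S]\;\dis[\vec T]\subseteq\dis[S_1T_1,\dots,S_nT_n]^\pp$,
\item[(b)] $s\bigl[\sem{A_1},\dots,\sem{A_n}\bigr]\subseteq\sem{s(\vec A)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Facts are upward closed, and the two components can be treated separately.
So it suffices, given $K\in\dis\langle\vec K\rangle$ and
$N\in\dis\langle\vec N\rangle$, to find
$H\in\dis\langle K_1\parr N_1,\dots,K_n\parr N_n\rangle$ with $H\le K\parr N$.
If $K$ and all $K_i$ are $\bot$, take $H=N$. If $N$ and all $N_i$ are $\bot$,
take $H=K$. Otherwise $K=\dis(\vec K)$ and $N=\dis(\vec N)$, and
$H=\dis(K_1\parr N_1,\dots,K_n\parr N_n)$ works by $\D{m'}$.

(b) Put $X_i=\sem{A_i}$ and use induction on $s$. If $s=v_i$, both sides are
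$X_i$. Let $s=\dis(s_1,\dots,s_k)$, with each $s_j$ regarded as a term in
$v_1,\dots,v_n$. Every element of $s\langle\vec K\rangle$ lies in
$\dis\langle H_1,\dots,H_k\rangle$ for some $H_j\in s_j\langle\vec K\rangle$:
take $H_j=s_j(\vec K)$ for the element $s(\vec K)$, and $H_j=\bot$ for the extra
element $\bot$. Applying this in both components gives
$s[\vec X]\subseteq\dis\bigl[s_1[\vec X],\dots,s_k[\vec X]\bigr]$, which is
contained in $\sem{s(\vec A)}$ by the induction hypothesis.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If $F\vdash_\sys G$ then $\sem G\subseteq\sem F$.
\end{lemma}

\begin{proof}
Since the interpretation of each connective is monotone, we may assume that $F$
and $G$ are the premise and conclusion of a single rule instance. Since
$\sem G\subseteq\sem F$ implies $\sem{\bar F}\subseteq\sem{\bar G}$, we may also
assume that the rule is a down-rule. In the notation of
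Definition~\ref{def:regular}, put $X_i=\sem{A_i}$ and $Y_i=\sem{B_i}$. Recall
that the fact $\sem F$ contains $S^\pp$ as soon as it contains $S$.
\begin{enumerate}
\item Rule $\eqD$. By \eqref{eq:closure} and \eqref{eq:mult}, both bracketings
of $A\parr B\parr C$ are interpreted by $(\sem A\sem B\sem C)^\pp$, and we have
$\sem{A\parr B}=\sem{B\parr A}$ and $\sem{A\parr\bot}=\sem A$. So
$\sem F=\sem G$.

\item Rule $\D{ai}$. We have $\sem G=(\sem a^\perp\sem a)^\pp$ and
$\sem a^\perp\sem a\subseteq\pole=\sem F$.

\item Rule $\D{u}$. We have
$\varepsilon\in\dis[\sem1^\perp,\dots,\sem1^\perp]$, because
$\varepsilon\in\sem1^\perp$. Hence $\sem G\subseteq\{\varepsilon\}^\perp=\sem F$.

\item Rule $\D{m'}$. By \eqref{eq:closure} and \eqref{eq:mult},
$\sem G=(\dis[\vec X]\,\dis[\vec Y])^\pp$. As
$X_iY_i\subseteq\sem{A_i\parr B_i}$, Lemma~\ref{lem:action}(a) gives
$\dis[\vec X]\,\dis[\vec Y]\subseteq\sem F$.

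\item Rule $\D{m}$. Put $W=\sem{\con(\vec A)}$ and $Z_i=(X_iY_i)^\perp$. By
\eqref{eq:closure} and \eqref{eq:mult}, $\sem G=(W\,\dis[\vec Y])^\pp$ and
$\sem F=\dis[\vec Z]^\perp$. As $Y_iZ_i\subseteq X_i^\perp$,
Lemma~\ref{lem:action}(a) gives
\[
\dis[\vec Y]\;\dis[\vec Z]\;\subseteq\;\dis[X_1^\perp,\dots,X_n^\perp]^\pp
\;=\;W^\perp .
\]
So $W\,\dis[\vec Y]\,\dis[\vec Z]\subseteq\pole$, which says that
$W\,\dis[\vec Y]\subseteq\sem F$.

\item A non-core rule, with $F=s(\vec A)$ and $G=t(\vec A)$. For both permitted
shapes of $t$ we have $\sem G=t[\vec X]^\pp$. Every element of
$t\langle\vec K\rangle$ is above an element of $s\langle\vec K\rangle$: we have
$s(\vec K)\le t(\vec K)$ by the rule itself, and if all $K_i$ are $\bot$, then
$\bot$ belongs to both sets. So every element of $t[\vec X]$ is above an element
of $s[\vec X]$. By Lemma~\ref{lem:action}(b) and upward closure,
$t[\vec X]\subseteq\sem F$.\qedhere
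\end{enumerate}
\end{proof}

\begin{theorem}[Interpolation]\label{thm:regular}
Let $\sys$ be a regular system. If $A\vdash_\sys B$, then there is a formula $I$
such that $A\vdash_{\sys\up}I$ and $I\vdash_{\sys\dn}B$. Any such $I$ is a
Lyndon interpolant: each literal occurring in $I$ occurs in both $A$ and $B$.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:member} and~\ref{lem:sound} give
\[
(\bar A,\bot)\in\sem{\bar A}=\sem A^\perp
\qquad\text{and}\qquad
(\bot,B)\in\sem B\subseteq\sem A .
\]
So the product $(\bar A,B)$ has a witness $I$. This means $\bar I\le\bar A$ and
$I\le B$, and by \eqref{eq:dual} the former says $A\vdash_{\sys\up}I$. For the
second claim, every literal in the premise of a down-rule occurs in its
conclusion. Hence the literals of $I$ occur in $B$, and those of $\bar I$ occur
in $\bar A$.
\end{proof}

This proves Theorem~\ref{thm:main} for $\mathsf{SLS'}$. It also covers the core
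fragment of $\mathsf{SLS'}$, and that fragment extended by any of the eight
non-core rules and their duals. Two results that serve as steps of the proof
in~\cite{str26} now come out as consequences.

\begin{corollary}[Cut Elimination]
Let $\sys$ be regular. If $1\vdash_\sys B$ then $1\vdash_{\sys\dn}B$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:regular} gives $I$ with $\bar I\le\bot$ and $I\le B$, and
$1\le I$ by Lemma~\ref{lem:null}.
\end{proof}

\begin{corollary}[Flipping]
Let $\sys$ be regular. If $H\vdash_\sys F\parr K$, then there is a formula $I$
such that $\bar F\otimes H\vdash_{\sys\up}I$ and $I\vdash_{\sys\dn}K$.
\end{corollary}

\begin{proof}
We have $(F,K)=(F,\bot)(\bot,K)\in\sem{F\parr K}\subseteq\sem H$ and
$(\bar H,\bot)\in\sem H^\perp$. So $(F\parr\bar H,K)$ has a witness $I$, and
\eqref{eq:dual} applies.
\end{proof}

\section{Classical Logic}\label{sec:classical}

The signature of classical logic contains only the two obligatory pairs, with
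$1,\bot,\otimes,\parr$ written as $\mathbf t,\mathbf f,\wedge,\vee$. The
down-fragment of the system $\mathsf{SKS}$ of~\cite[Section~5]{str26} consists
of $\eqD$, $\D{ai}$, and
\[
\Rule{\mathord\wedge\dn}{\mathbf t}{\mathbf t\wedge\mathbf t}
\qquad
\Rule{\D{s}}{(A\vee C)\wedge(B\vee D)}{(A\wedge B)\vee(C\vee D)}
\qquad
\Rule{\D{w}}{\mathbf f}{A}
\qquad
\Rule{\D{c}}{A\vee A}{A}
\]
and its up-fragment is the dual one. The first two rules, together with $\eqD$,
give the rows $(1,\bot)$ and $(\otimes,\parr)$ of Figure~\ref{fig:SLS}. The last
two are non-core rules with $t=v_1$, and with $s=\mathbf f$ and $s=v_1\vee v_1$,
respectively. So $\mathsf{SKS}$ is regular, and Theorem~\ref{thm:regular}
applies to it.

\section{Modal Logic}\label{sec:modal}

For modal logic we add the unary pair $(\Box,\Diamond)$ to the classical
signature. The systems of~\cite[Section~6]{str26} use the further down-rules
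\[
\Rule{\D{e}}{\mathbf t}{\Box\mathbf t}
\qquad
\Rule{\D{p}}{\Box(A\vee B)}{\Box A\vee\Diamond B}
\qquad
\Rule{\D{p'}}{\Diamond(A\vee B)}{\Diamond A\vee\Diamond B}
\qquad
\Rule{\D{t}}{A}{\Diamond A}
\qquad
\Rule{\D{4}}{\Diamond\Diamond A}{\Diamond A}
\]
each of which comes with its dual. The system $\mathsf{SKS^K}$ extends
$\mathsf{SKS}$ by the first three, which are $\D{u}$, $\D{m}$, $\D{m'}$ for the
new pair. The systems $\mathsf{SKS^{KT}}$, $\mathsf{SKS^{K4}}$, and
$\mathsf{SKS^{S4}}$ extend $\mathsf{SKS^K}$ by $\D{t}$, by $\D{4}$, and by both,
respectively. These are non-core rules with $t=\Diamond v_1$. So all four
systems are regular, and Theorem~\ref{thm:regular} applies to them. This
completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Future Work}

The separation of a derivation into an up-part and a down-part depends only on
the shape of the rules. Each dual pair of connectives needs its three core
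rules, and each remaining down-rule has to be of the form given in
Definition~\ref{def:regular}. Whether a system has this shape can be read off
its list of rules, and if it does, interpolation and cut elimination hold for
it. We close with two questions that our proof leaves open.

\subparagraph*{Other Modal Logics}
Theorem~\ref{thm:regular} allows any number of modalities, of any arity, and
rules such as the one from $\Diamond_1\Diamond_2A$ to $\Diamond_3A$. It does not
cover the rule from $\Diamond\Box A$ to $\Box A$, which corresponds to
axiom~$\mathsf5$, because that rule mixes conjunctive and disjunctive
connectives. Can the phase space be enlarged so as to accommodate such rules?

\subparagraph*{Proof Relevance}
Here, as in~\cite{str26}, the theorem asserts only that the new derivation has
the same premise and conclusion as the old one. In the sequent calculus,
Saurin~\cite{saurin} has shown that the two halves of an interpolated proof can
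be chosen so that they compose to the original proof. It would be interesting to
know whether a version of our model that records derivations, and not just their
existence, gives the analogous result for deep inference.

\begin{thebibliography}{99}

\bibitem{ATG}
Andrea Aler Tubella and Alessio Guglielmi.
Subatomic proof systems: Splittable systems.
\emph{ACM Transactions on Computational Logic}, 19(1), 2018. arXiv:1703.10258.

\bibitem{AK}
Robert Atkey and Wen Kokke.
A semantic proof of generalised cut elimination for deep inference.
In \emph{MFPS 2024}, volume~4 of \emph{ENTICS}, 2024. arXiv:2404.06233.

\bibitem{bru06}
Kai Br\"unnler.
Deep inference and its normal form of derivations.
In \emph{CiE 2006}, volume 3988 of \emph{LNCS}. Springer, 2006.
doi:10.1007/11780342\_7.

\bibitem{BT}
Kai Br\"unnler and Alwen Fernanto Tiu.
A local system for classical logic.
In \emph{LPAR 2001}, volume 2250 of \emph{LNAI}, pages 347--361. Springer, 2001.

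\bibitem{craig}
William Craig.
Three uses of the Herbrand-Gentzen theorem in relating model theory and proof
theory.
\emph{The Journal of Symbolic Logic}, 22:269--285, 1957.

\bibitem{galatos}
Nikolaos Galatos.
Residuated frames. Slides, workshop in Prague, March 2014.

\bibitem{GJ}
Nikolaos Galatos and Peter Jipsen.
Residuated frames with applications to decidability.
\emph{Transactions of the American Mathematical Society}, 365:1219--1249, 2013.

\bibitem{GJK}
Iris van der Giessen, Raheleh Jalali, and Roman Kuznets.
Interpolation in proof theory, 2026. arXiv:2602.16318.

\bibitem{girard}
Jean-Yves Girard.
Linear logic.
\emph{Theoretical Computer Science}, 50:1--102, 1987.

\bibitem{GS}
Nicolas Guenot and Lutz Stra{\ss}burger.
Symmetric normalisation for intuitionistic logic.
In \emph{CSL-LICS 2014}. ACM, 2014.

\bibitem{guglielmi}
Alessio Guglielmi.
A system of interaction and structure.
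\emph{ACM Transactions on Computational Logic}, 8(1):1--64, 2007.

\bibitem{lyndon}
Roger C. Lyndon.
An interpolation theorem in the predicate calculus.
\emph{Pacific Journal of Mathematics}, 9:129--142, 1959.

\bibitem{maehara}
Shoji Maehara.
On the interpolation theorem of Craig.
\emph{S\^ugaku}, 12(4), 1960.

\bibitem{okada}
Mitsuhiro Okada.
Phase semantic cut-elimination and normalization proofs of first- and
higher-order linear logic.
\emph{Theoretical Computer Science}, 227:333--396, 1999.

\bibitem{saurin}
Alexis Saurin.
Interpolation as cut-introduction: On the computational content of Craig-Lyndon
interpolation.
In \emph{FSCD 2025}, volume 337 of \emph{LIPIcs}, pages 32:1--32:21, 2025.

\bibitem{str03}
Lutz Stra{\ss}burger.
\emph{Linear Logic and Noncommutativity in the Calculus of Structures}.
PhD thesis, Technische Universit\"at Dresden, 2003.

\bibitem{str26}
Lutz Stra{\ss}burger.
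Interpolation via generalized splitting.
arXiv preprint, July 2026.

\bibitem{terui}
Kazushige Terui.
Which structural rules admit cut elimination? An algebraic criterion.
\emph{The Journal of Symbolic Logic}, 72(3):738--754, 2007.

\end{thebibliography}

\end{document}
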